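\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\Smp}{\textup{\textsf{Samp}}}
\newcommand{\Ext}{\textup{\textsf{Ext}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Near-Optimal Averaging Samplers by Moment Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Xun and Zuckerman (CCC 2025): for $\delta\le\eps$ and every constant $\alpha>0$, there is an efficient strong $(\delta,\eps)$ averaging sampler over $\zo^m$ with $m+O(\log(1/\delta))$ random bits and $O((\frac1{\eps^2}\log\frac1\delta)^{1+\alpha})$ samples.

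The earlier proofs rest on explicit extractors with logarithmic seed length. Ours uses no extractor. The sampler is defined by a one-line recursion that doubles the order of the moment under control and keeps the number of samples fixed. The analysis needs the spectral gap of a constant-degree expander, a counting argument, and the triangle inequality.
\end{abstract}

\section{Introduction}

Random sampling is the standard way to estimate the mean of a function $f:\zo^m\to[0,1]$ whose domain is too large to enumerate. Averaging over $O(\log(1/\delta)/\eps^2)$ independent points gives accuracy $\eps$ except with probability $\delta$, but each point costs $m$ fresh random bits. An averaging sampler offers the same guarantee with correlated points, all computed from one short seed.

\begin{definition}[\cite{BR94}]
Let $\Smp$ map an $n$-bit seed to $t$ points $Z_1,\dots,Z_t\in\zo^m$. We call it a \emph{$(\delta,\eps)$ averaging sampler} if, for a uniform seed and each $f:\zo^m\to[0,1]$,
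\[
\Pr\Bigl[\Bigl|\frac1t\sum_{i}f(Z_i)-\E f\Bigr|>\eps\Bigr]\le\delta .
\]
It is \emph{strong} if the same bound holds for $\frac1t\sum_i(f_i(Z_i)-\E f_i)$ for all $f_1,\dots,f_t:\zo^m\to[0,1]$.
\end{definition}

One wants both $n$ and $t$ to be small. Table~\ref{tab:samplers} lists what is known. The lower bounds leave room for a positive answer to the following question (see \cite{Gol11,Vad12}), which to our knowledge is still open.

\begin{problem}\label{prob:optimal}
Do $O(m+\log(1/\delta))$ random bits and $O(\log(1/\delta)/\eps^2)$ samples suffice for an efficient averaging sampler?
\end{problem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Method & Random Bits & Samples\\
\hline\hline
\cite{CEG95} & Lower bound & $m+L-\log O(t)$ & $\Omega(L/\eps^2)$\\
\hline\hline
\cite{Gil98} & Expander walks & $m+O(L/\eps^2)$ & $O(L/\eps^2)$\\
\hline
\cite{BR94} & Iterated sampling & $O(m+L\log m)$ & $\poly(1/\eps,L,\log m)$\\
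\hline
\cite{Zuc97} & Extractors & $(1+\alpha)(m+L)$ & $\poly(1/\eps,L,m)$\\
\hline
\cite{RVW00} & Zig-zag product of extractors & $m+(1+\alpha)L$ & $\poly(1/\eps,L)$\\
\hline
\cite{XZ25} & Sub-sampling \cite{RVW00} & $m+O(L)$ & $O((L/\eps^2)^{1+\alpha})$\\
\hline
\cite{CW26} & Quantum-proof extractors & $m+O(L)$ & $O((L/\eps^2)^{1+\alpha})$\\
\hline\hline
Theorem~\ref{thm:main} & Moment doubling & $m+O(L)$ & $O((L/\eps^2)^{1+\alpha})$\\
\hline
\end{tabular}
\caption{Averaging samplers for $\delta\le\eps$. Here $L=\log(1/\delta)$ and $\alpha>0$ is an arbitrary constant.}
\label{tab:samplers}
\end{table}

Xun and Zuckerman~\cite{XZ25} came within an arbitrarily small power of solving Problem~\ref{prob:optimal}. They sub-sample the output of the sampler of Reingold, Vadhan, and Wigderson~\cite{RVW00} with an almost $\ell$-wise independent sequence. Their argument is short because most of the work lies in that outer sampler. It combines an expander with a constant-rate extractor of logarithmic seed length, such as those of \cite{Zuc97,GUV09}, and these extractors are substantial constructions in their own right. Cheng and Wu~\cite{CW26} recently extended the theorem to matrix-valued functions. This gives a second proof, which builds a quantum-proof extractor from the leftover hash lemma and weak designs and then shortens its seed.

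\subsection{Our Averaging Sampler}

We prove the theorem of Xun and Zuckerman directly. Apart from finite field arithmetic, the only result we import is the eigenvalue bound for the Margulis--Gabber--Galil expander. Throughout, $\delta\le\eps$, as in \cite{XZ25}.

\begin{theorem}[{\cite[Theorem 1]{XZ25}}]\label{thm:main}
Fix $\alpha>0$. Over $\zo^m$, an efficient strong $(\delta,\eps)$ averaging sampler can be constructed with $m+O(\log(1/\delta))$ random bits and $O((\frac1{\eps^2}\log\frac1\delta)^{1+\alpha})$ samples.
\end{theorem}

Another choice of parameters recovers their sampler with the optimal number of samples.

\begin{theorem}[{\cite[Theorem 2]{XZ25}}]\label{thm:fewsamples}
Over $\zo^m$, an efficient strong $(\delta,\eps)$ averaging sampler can be constructed with $m+O(\log\frac1\delta\,(\log\frac1\eps+\log\log\frac1\delta))$ random bits and $O(\frac1{\eps^2}\log\frac1\delta)$ samples.
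\end{theorem}

Both follow by Markov's inequality from one moment bound, Theorem~\ref{thm:moment}. It gives $t$ samples from $m+O(p\log t)$ random bits whose error has $L^p$ norm $O(\sqrt{p/t})$. Samples that are $p$-wise independent satisfy the same bound, but they cost $pm$ bits.

\subsection{Techniques}

Suppose $\Smp$ has $t$ samples and its error is small in $L^p$. We obtain a sampler whose error is small in $L^{2p}$ from two observations.

\begin{enumerate}
\item Run $\Smp$ on $t$ seeds and average the results. The square of the new error is an average of products of two old errors. Its $L^p$ norm is therefore small as soon as each \emph{pair} of seeds looks independent. Pairwise independent neighbors of a random vertex in an expander are good enough, and they cost $O(p\log t)$ extra bits, however long the seed is.

\item This produces $t^2$ samples, so we keep only one from each run. Choosing them $2p$-wise independently costs $2p\log t$ bits and adds $O(\sqrt{p/t})$ to the error.
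\end{enumerate}

With samples indexed by a field of size $t$, the new sampler is
\[
\Smp'\bigl((x,a,b,h),\,y\bigr)=\Smp\bigl(\Gamma(x,\,a+yb),\ h(y)\bigr),
\]
where $\Gamma(x,w)$ is the end of the expander walk from $x$ along $w$, and $h$ is a random polynomial of degree less than $2p$. We start from the sampler that outputs its seed $t$ times and apply this step for $p=1,2,4,\dots$. The randomness costs and the errors both form geometric series, so the last step dominates.

The ingredients are familiar. Sub-sampling with bounded independence is due to Bellare and Rompel~\cite{BR94}, and the second observation is essentially the inner sampler of \cite{XZ25}. Pairwise independent sampling goes back to \cite{CG89}. Its combination with expander neighborhoods, which is our step from $p=1$ to $p=2$, comes from Goldreich and Wigderson~\cite{GW97} and Goldreich~\cite{Gol11}. Running a sampler on correlated seeds to raise its confidence appears in \cite{BGG93} and in the matrix sampler of \cite{XZ25}. Alternating a step that improves one parameter with a step that restores another follows the pattern of the zig-zag construction~\cite{RVW00} and of repeated condensing~\cite{RSW06}.

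What we have not seen before is the recursion on the order of the moment. Bellare and Rompel also iterate, but each of their rounds must reach the final confidence, so each pays for $\log(1/\delta)$. Our early rounds control only low moments, which makes them cheap.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$, and $U_n$ is uniform on $\zo^n$. We assume $0<\delta\le\eps<1$ and $\delta\le1/2$; a larger $\delta$ can be replaced by $1/2$. A sampler is \emph{efficient} if each sample can be computed from the seed and its index in time $\poly(m,\log(1/\delta))$.

The number of samples is a power of two, $t=2^\tau\ge2$. We index samples by the field $\F$ with $t$ elements, identified with $\zo^\tau$, and write $\Smp(x,y)$ for the sample with index $y$ on seed $x$. The field can be constructed deterministically in time $\poly(\tau)$~\cite{Sho90}.

For a real random variable $W$ and $p\in\{1,2,4,8,\dots\}$, put
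\[
\norm{W}_p:=\bigl|\E[W^p]\bigr|^{1/p}.
\]
For $p\ge2$ this is the $L^p$ norm. For $p=1$ it is $|\E W|$ rather than $\E|W|$, a convention that makes the base of our induction trivial. In all cases the triangle inequality holds, and $\norm{W}_{2p}^2=\norm{W^2}_p$.

\subsection{Bounded Independence}

By interpolation, a uniformly random polynomial of degree less than $k$ over $\F$ takes independent uniform values at any $k$ or fewer distinct points. We also need the standard moment bound for such variables (cf.\ \cite{BR94}).

\begin{lemma}\label{lem:independence}
Let $W_1,\dots,W_t\in[-1,1]$ be $2p$-wise independent with mean zero. Then
\[
\Bigl\lVert\frac1t\sum_iW_i\Bigr\rVert_{2p}\le2\sqrt{p/t}.
\]
\end{lemma}

\begin{proof}
The left side is at most $1$, so assume $p\le t$. Expand $\E[(\sum_iW_i)^{2p}]$ into terms $\E[W_{i_1}\cdots W_{i_{2p}}]$. A term vanishes if some index occurs in it exactly once. Every other term is at most $1$ and has at most $p$ distinct indices. The number of these terms is at most $\binom tp p^{2p}\le(et/p)^pp^{2p}\le(4pt)^p$. Take the $2p$-th root and divide by $t$.
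\end{proof}

\subsection{Expanders}

The Margulis--Gabber--Galil graph is the $8$-regular multigraph on $\Z_M\times\Z_M$ in which the neighbors of $(u,v)$ are
\[
(u\pm2v,\,v),\qquad(u\pm(2v+1),\,v),\qquad(u,\,v\pm2u),\qquad(u,\,v\pm(2u+1)).
\]

\begin{theorem}[{\cite{GG81,JM87}; see \cite[Theorem 8.2]{HLW06}}]\label{thm:expander}
For every $M$, the random walk matrix $P$ of this graph satisfies $\norm{P\varphi}_2\le\frac{5\sqrt2}{8}\norm{\varphi}_2$ for all real functions $\varphi$ of mean zero.
\end{theorem}

Here norms and inner products of functions are taken under the uniform distribution. Any explicit constant-degree expanders would serve, with different constants.

For even $n$, take $M=2^{n/2}$ and identify the vertices with $\zo^n$. A vector $w\in\F^{9p}$ has $9p\tau$ bits, so it describes a walk of $3p\tau$ steps. Let $\Gamma(x,w)$ be the endpoint of this walk when it starts at $x$.

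\begin{lemma}\label{lem:pairs}
Let $x\in\zo^n$ and $a,b\in\F^{9p}$ be uniform and independent, and let $X_y:=\Gamma(x,a+yb)$ for $y\in\F$. Then for $y\ne z$ and all $\varphi,\psi:\zo^n\to[-1,1]$,
\[
\bigl|\E[\varphi(X_y)\psi(X_z)]-\E\varphi\cdot\E\psi\bigr|\le t^{-p}.
\]
\end{lemma}

\begin{proof}
The vectors $a+yb$ and $a+zb$ are uniform and independent. Given $x$, the points $X_y$ and $X_z$ are thus the ends of two independent random walks of length $\ell=3p\tau$. Let $\varphi_0=\varphi-\E\varphi$ and $\psi_0=\psi-\E\psi$. Since $P$ fixes constants and preserves means,
\[
\E[\varphi(X_y)\psi(X_z)]=\langle P^\ell\varphi,P^\ell\psi\rangle=\E\varphi\cdot\E\psi+\langle P^\ell\varphi_0,P^\ell\psi_0\rangle .
\]
We have $\norm{\varphi_0}_2,\norm{\psi_0}_2\le1$. By Cauchy--Schwarz and Theorem~\ref{thm:expander}, the last term has absolute value at most $(25/32)^{\ell}$. This is at most $2^{-p\tau}=t^{-p}$, because $(25/32)^3<1/2$.
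\end{proof}

\section{Construction of Averaging Samplers}

The induction keeps track of one quantity.

\begin{definition}
A map $\Smp:\zo^n\times\F\to\zo^m$ has \emph{$p$-error at most $\eta$} if, for all functions $f_y:\zo^m\to[0,1]$ $(y\in\F)$ and a uniform seed $x$,
\[
\Bigl\lVert\frac1t\sum_{y\in\F}\bigl(f_y(\Smp(x,y))-\E f_y\bigr)\Bigr\rVert_p\le\eta .
\]
\end{definition}

\begin{lemma}[Doubling Lemma]\label{lem:doubling}
Let $n$ be even, and let $\Smp:\zo^n\times\F\to\zo^m$ have $p$-error at most $\eta$. For $x\in\zo^n$, vectors $a,b\in\F^{9p}$, and a polynomial $h$ over $\F$ of degree less than $2p$, define
\[
\Smp'\bigl((x,a,b,h),\,y\bigr):=\Smp\bigl(\Gamma(x,a+yb),\ h(y)\bigr).
\]
Then $\Smp'$ uses $n+20p\tau$ random bits and has $2p$-error at most $\sqrt{\eta^2+2/t}+2\sqrt{p/t}$.
\end{lemma}

\begin{proof}
The new part of the seed consists of $9p+9p+2p$ field elements, which gives the seed length. Fix the functions $f_y$. For $y\in\F$ and $v\in\zo^n$, let
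\[
g_y(v):=\frac1t\sum_{z\in\F}f_y(\Smp(v,z))-\E f_y .
\]
This is the error of $\Smp$ on seed $v$ when all $t$ test functions equal $f_y$. Hence $|g_y|\le1$ and $\norm{g_y(U_n)}_p\le\eta$. With $X_y=\Gamma(x,a+yb)$, the error of $\Smp'$ is $A+B$, where
\[
A:=\frac1t\sum_yg_y(X_y),\qquad
B:=\frac1t\sum_y\Bigl(f_y\bigl(\Smp(X_y,h(y))\bigr)-\frac1t\sum_zf_y(\Smp(X_y,z))\Bigr).
\]

\emph{Bounding $A$.} For $y\ne z$, Lemma~\ref{lem:pairs} with $\varphi=g_y^p$ and $\psi=g_z^p$ gives
\[
\norm{g_y(X_y)g_z(X_z)}_p^p\le\eta^{2p}+t^{-p}\le(\eta^2+1/t)^p .
\]
For $y=z$ the left side is at most $1$. Expanding the square and using the triangle inequality,
\[
\norm{A}_{2p}^2=\norm{A^2}_p\le\frac1{t^2}\sum_{y,z}\norm{g_y(X_y)g_z(X_z)}_p\le\frac1t+\Bigl(\eta^2+\frac1t\Bigr).
\]

\emph{Bounding $B$.} Condition on $x,a,b$, which fixes every $X_y$. The values $h(y)$ are uniform and $2p$-wise independent. So the $t$ summands of $B$ are $2p$-wise independent, have mean zero, and lie in $[-1,1]$. By Lemma~\ref{lem:independence}, $\E[B^{2p}\mid x,a,b]\le(4p/t)^p$. Averaging over $x,a,b$ gives $\norm{B}_{2p}\le2\sqrt{p/t}$.

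The lemma follows from $\norm{A+B}_{2p}\le\norm{A}_{2p}+\norm{B}_{2p}$.
\end{proof}

Iterating the Doubling Lemma gives the moment bound.

\begin{theorem}\label{thm:moment}
For all $m\ge1$ and all powers of two $p\ge1$ and $t\ge2$, there is a sampler $\Smp_p$ over $\zo^m$ with $t$ samples, at most $m+20p\log t$ random bits, and $p$-error at most $6\sqrt{p/t}$. Each sample is computable in time $\poly(m,p,\log t)$.
\end{theorem}

\begin{proof}
Let $m'\in\{m,m+1\}$ be even. For $x\in\zo^{m'}$, let $\Smp_1(x,y)$ be the first $m$ bits of $x$. Every sample is uniform, so the error has mean zero, and the $1$-error is $0$.

Obtain $\Smp_{2p}$ from $\Smp_p$ by Lemma~\ref{lem:doubling}. By induction, the seed length of $\Smp_p$ is $m'+20(p-1)\tau$, which is even and at most $m+20p\tau$. If $\Smp_p$ has $p$-error at most $6\sqrt{p/t}$, then $\Smp_{2p}$ has $2p$-error at most
\[
\sqrt{(36p+2)/t}+2\sqrt{p/t}\le(\sqrt{38}+2)\sqrt{p/t}\le6\sqrt{2p/t},
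\]
since $\sqrt{38}+2<8.2<6\sqrt2$. Computing one sample takes $\log p$ rounds, each with $O(p)$ field operations and $O(p\tau)$ steps in an expander.
\end{proof}

It remains to choose $p$ and $t$. As in \cite{XZ25}, a parameter $s$ trades samples against random bits.

\begin{theorem}\label{thm:general}
Let $L=\log(1/\delta)$ and $K=L/\eps^2$. For each $s$ with $2\le s\le1/\delta$, there is an efficient strong $(\delta,\eps)$ averaging sampler over $\zo^m$ with $O(sK/\log s)$ samples and
\[
m+O\Bigl(L+\frac{\log K}{\log s}\cdot L\Bigr)
\]
random bits. The implied constants are absolute.
\end{theorem}

\begin{proof}
Use $\Smp_p$, where $p$ and $t$ are the powers of two with
\[
\frac{2L}{\log s}\le p<\frac{4L}{\log s},\qquad\frac{36sp}{\eps^2}\le t<\frac{72sp}{\eps^2}.
\]
Since $\log s\le L$, we have $p\ge2$, so $p$ is even. By Markov's inequality, for any test functions the error exceeds $\eps$ in absolute value with probability at most
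\[
\Bigl(\frac{36p}{\eps^2t}\Bigr)^{p/2}\le s^{-p/2}\le2^{-L}=\delta .
\]
We have $t<288sK/\log s$, so $\log t\le\log s+\log K+9$. The number of random bits beyond $m$ is at most $20p\log t\le80L(\log s+\log K+9)/\log s$, as claimed. Finally, $L\le1/\delta$ and $\delta\le\eps$ give $K\le\delta^{-3}$. Thus $p$ and $\log t$ are $O(L)$, and the sampler is efficient.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fewsamples}]
For Theorem~\ref{thm:main} we may assume $\alpha\le1/3$. Take $s=\max\{2,K^\alpha\}$, which is at most $1/\delta$ because $K\le\delta^{-3}$. Then $\log K/\log s\le1/\alpha$, so Theorem~\ref{thm:general} gives $m+O(L/\alpha)$ random bits and $O(K^{1+\alpha})$ samples. For Theorem~\ref{thm:fewsamples}, take $s=2$.
\end{proof}

\begin{remark}
The general trade-off in \cite{XZ25} has $(3+\alpha)L$ where Theorem~\ref{thm:general} has the additive term $O(L)$. The difference matters only when $s$ is superpolynomial in $K$, a range already covered by \cite{RVW00} and not needed for Theorems~\ref{thm:main} and~\ref{thm:fewsamples}. We do not match that constant.
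\end{remark}

\section{Application to Extractors}

Earlier proofs derive the sampler from an extractor. Running Zuckerman's equivalence~\cite{Zuc97} in the other direction, as in \cite{XZ25}, we get an elementary construction of strong extractors for sources of high min-entropy.

\begin{corollary}
For each $\alpha>0$ there is a constant $C$ with the following property. Let $\Delta\ge1$, $\eps\le1/2$, and $1\le m\le n-C(\Delta+\log(1/\eps))$. There is a polynomial-time map $\Ext:\zo^n\times\zo^d\to\zo^m$ with
\[
d\le(1+\alpha)\log\Delta+(2+\alpha)\log(1/\eps)+C
\]
such that $(Y,\Ext(X,Y))$ is within statistical distance $2\eps$ of uniform whenever $X$ has min-entropy at least $n-\Delta$ and $Y$ is uniform and independent of $X$.
\end{corollary}

\begin{proof}
Let $\Ext$ be the sampler of Theorem~\ref{thm:main} with exponent $\alpha/3$ and $\delta=\eps2^{-\Delta}$. For large $C$ it uses at most $n$ bits, and we ignore any others. Since $\log(1/\delta)\le2\Delta\log(1/\eps)$, the length $d=\log t$ satisfies the stated bound. Given a test $T\subseteq\zo^d\times\zo^m$, put $f_y(z)=\mathbf 1_T(y,z)$. The sampler errs by more than $\eps$ on at most a $\delta$ fraction of the strings $x$, and $X$ lands among them with probability at most $2^\Delta\delta=\eps$. So $T$ has advantage at most $2\eps$.
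\end{proof}

\section{Open Problems}

\begin{itemize}
\item Theorem~\ref{thm:moment} with $m+O(p+\log t)$ random bits would solve Problem~\ref{prob:optimal}. Can a doubling step be carried out with $O(p)$ bits once $p\ge\log t$?
\item Can a recursion this simple reach the $m+(1+\alpha)\log(1/\delta)$ random bits of \cite{RVW00}?
\item We treat only real-valued functions, and our bound on $A$ uses commutativity. Does Theorem~\ref{thm:moment} hold for matrices under normalized Schatten norms, with no dependence on the dimension? This would reprove the matrix samplers of \cite{XZ25,CW26}.
\end{itemize}

\end{document}
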